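# Land Credit, Expectations, and the Low-Growth Trap of Discretionary Policy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirano and Stiglitz (2025) show that permanently easier land credit or lower interest rates can slow growth. This paper solves their economy for arbitrary time-varying and random policy, and then lets governments choose that policy. Current easing always raises growth, and expected easing always lowers it. An expansion of land credit, of any size, raises growth if the extra loans are expected to grow more slowly than the interest rate, and lowers it if they are expected to grow faster. Credit policy is therefore time inconsistent. Where permanent easing is harmful, a government that cares only about output but cannot commit chooses the policy with the lowest long-run growth of all feasible policies. A government that can commit eventually chooses the one with the highest. However patient a land-credit regulator is, reputation can discipline it only if reputations survive with probability at least $(1+r)/(1+g)$ per period.

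## Section 1. Introduction

### Section 1.1. Motivating empirical facts

Real estate credit booms tend to be followed by slower productivity growth (Müller and Verner 2024). The slowdown is not immediate: Mian, Sufi, and Verner (2017) find that household credit expansions come with a boom first. Governments, for their part, keep turning to cheap real estate credit to promote growth.

Theory offers two opposing accounts. In Tobin (1965) and Kiyotaki and Moore (1997), lower returns on money and greater borrowing capacity promote investment. In Hirano and Stiglitz (2025), henceforth HS, they raise land prices so much that investment falls. HS derive this for permanent changes in policy when the share of land in output is small.

Two questions remain open. Actual credit expansions are of uncertain duration, so which of them crowd out investment? And if easy land credit is bad for growth, would a government that wants growth refrain from it?

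### Section 1.2. The purpose of this paper

We answer both questions, with three main results.

First, crowding out works entirely through expectations. Easing today raises growth today, while expected easing lowers it (Proposition 1). For land credit, the balance between the two is settled by comparing the expected growth of the extra loans with the interest rate (Proposition 2). An expansion that continues each period with probability $\sigma$ raises growth if and only if $\sigma<(1+r)/(1+g)$. This threshold involves neither the size of the expansion nor the distribution of productivity among entrepreneurs.

Second, discretion produces the worst possible long-run growth. Suppose that, as in HS, entrepreneurs are equally productive and a small permanent easing from the tightest policy lowers balanced growth. This local condition implies a global ranking: among all policy processes, permanent tightness gives the fastest growth and permanent ease the slowest (Proposition 3). Yet permanent ease is the unique Markov equilibrium for every objective that is increasing in output, whereas every optimal plan under commitment is tight after a finite date (Proposition 4). No surprise inflation, crisis, or capture by landowners is involved.

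Third, patience is no remedy. If a regulator's reputation survives with probability less than $(1+r)/(1+g)$ per period, maximal land credit is the only subgame perfect outcome at every discount factor. At or above that threshold, tight policy can be sustained (Proposition 5). Greater patience can even move growth from its maximum to its minimum. A mandate that includes the price of land does work (Corollary 3).

All proofs are in the Appendix.

## Section 2. The model: endogenous growth with land and changing policy

### 2.1 The environment

Technology and demography follow HS. Agents work when young, consume when old, and are risk neutral. There is one unit of land, with price $P_t$. Because of spillovers from aggregate capital $K_t$, output is $Y_t=AK_t$, the wage bill is $\rho AK_t$, and land rent is $D_t=\epsilon AK_t$. The gross private return on capital is $R^c=\alpha A+1-\delta$. The factor shares are positive, with $\alpha+\rho+\epsilon=1$.

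A fraction $\eta$ of the young are entrepreneurs, who alone can hold capital and land. The others are savers. We write $a=\eta\rho A$ and $d=\epsilon A$ for entrepreneurs' wages and land rent per unit of capital, and $G_t=1+g_t=K_{t+1}/K_t$.

An entrepreneur who holds $k$ units of capital and $\ell$ units of land can promise to repay, in each state at $t+1$, at most

(1) $\quad \theta R^c k+\theta^x_t(P_{t+1}+D_{t+1})\ell,\qquad 0<\theta<1.$

We depart from HS in three ways.

1. Entrepreneurs may differ. One of rank $u$, uniformly distributed on $[0,1]$, turns a unit of goods into $z(u)$ units of capital. The function $z$ is positive, continuous, and nondecreasing. HS is the case $z\equiv1$, which we call *common productivity*.
2. The monetary instrument is the gross real interest rate $R_t=1+r_t$. The government sells one-period liabilities at this rate in whatever amount savers want, and balances its budget with lump-sum transfers to, or taxes on, old savers. On a balanced path this is equivalent to HS's fiat money growing at the rate $1+\mu=G/R$.
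3. Policy $\pi_t=(R_t,\theta^x_t)$ can be any process adapted to public information, with values in a rectangle

$$\Pi=[R^E,R^T]\times[\theta^{x,T},\theta^{x,E}],\qquad 0<\theta^{x,T}\le\theta^{x,E}<1.$$

One policy is *easier* than another if its $R$ is weakly lower and its $\theta^x$ is weakly higher. It is *strictly easier* if the two also differ. The easiest and tightest policies are $\pi^E=(R^E,\theta^{x,E})$ and $\pi^T=(R^T,\theta^{x,T})$. One side of $\Pi$, but not both, may be a single point.

Let $S=\theta R^c$ and $U=(1-\theta)R^c$ be the pledgeable and unpledgeable returns on capital. Let $x_t=1-\theta^x_t$ be the unpledgeable share of land. A unit of net worth, fully leveraged, produces

$$k(u,R)=\frac{1}{1/z(u)-S/R}$$

units of capital, and so earns $Uk(u,R)$. We maintain two assumptions throughout.

**Assumption 1.** $Sz(1)<R^E$ and $R^T<R^cz(0)$.

**Assumption 2.** $\dfrac{1-\eta}{\eta}>\dfrac{k(1,R^E)}{R^E}\max\Big\{S,\dfrac{U\theta^{x,E}}{1-\theta^{x,E}}\Big\}$.

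The first makes leverage finite and gives $Uk(u,R)>R$, so that borrowing constraints bind. The second ensures that savers have enough funds to hold government liabilities as well as loans.

### 2.2 The behavior of entrepreneurs and competitive equilibrium

In a competitive equilibrium, agents choose portfolios optimally under rational expectations and all markets clear. Define

$$v_t=\frac{P_t+D_t}{K_t},\qquad f_t=\mathbb E_tv_{t+1}.$$

Let $\lambda_t$ be the expected return on the down payment for land, and let $n_t$ be the share of entrepreneurs' net worth used for such down payments. Entrepreneurs with $Uk(u,R_t)>\lambda_t$ invest in capital, and those with $Uk(u,R_t)<\lambda_t$ buy land. Hence

(2) $\quad \lambda_t=Uk(n_t,R_t),\qquad G_t=a\displaystyle\int_{n_t}^1k(u,R_t)\,du.$

Down payments buy the unpledgeable part of next period's land payoff, and loans pay for the rest:

(3) $\quad an_t\lambda_t=x_tf_tG_t,$

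(4) $\quad v_t=d+an_t+\theta^x_tf_tG_t/R_t.$

**Lemma 1** *For each $\pi\in\Pi$ and $f>0$, equations (2)–(4) have a unique solution, which is continuous in $(\pi,f)$. Write it as $G=\Gamma(\pi,f)$ and $v=\Phi(\pi,f)$.*

*(i) $\Gamma$ depends on $\theta^x$ and $f$ only through $xf$. It is strictly decreasing in $xf$ and in $R$.*

*(ii) $\Phi$ is bounded above by a constant $\bar v$. It is strictly increasing in $f$ and strictly higher under a strictly easier policy. The ratio $(\Phi-d)/f$ is decreasing in $f$.*

*(iii) $\Phi-f\Gamma/R$ depends on $\theta^x$ and $f$ only through $xf$.*

### 2.3 Aggregate dynamics

The dynamics reduce to one forward-looking equation:

(5) $\quad v_t=\Phi(\pi_t,\mathbb E_tv_{t+1}),\qquad G_t=\Gamma(\pi_t,\mathbb E_tv_{t+1}).$

**Proposition 1 Current and expected easing have opposite effects**

*Every policy process has exactly one equilibrium. Given $K_t$:*

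*(1-i) If $\pi_t$ is made strictly easier and later policy is unchanged, then $P_t$ and $G_t$ rise and later growth rates are unchanged. Output is higher at every future date.*

*(1-ii) If $\pi_t$ is unchanged and later policy is made easier, strictly so with positive conditional probability, then $P_t$ rises and $G_t$ falls.*

That is, a higher land price does not by itself crowd out investment. When it reflects easier credit today, the increase is paid for with loans. When it reflects easier credit tomorrow, today's buyer must finance part of the higher resale value out of net worth.

A constant policy $\pi$ gives a balanced path, with values $v^\pi$, $G^\pi$, and $n^\pi$. We use the superscripts $T$ and $E$ for $\pi^T$ and $\pi^E$. By Proposition 1, every equilibrium has $v^T\le v_t\le v^E$.

## Section 3. Which credit expansions crowd out investment?

Take any policy process and its equilibrium as a baseline. Replace $\theta^x_t$ by any other process $\hat\theta^x_t$, leaving interest rates unchanged. Hats denote the new equilibrium. Define

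(6) $\quad B_t=\Big(\dfrac{x_t}{\hat x_t}-1\Big)\dfrac{\mathbb E_t(P_{t+1}+D_{t+1})}{R_t}.$

This is the extra land credit that the baseline down payments would support under the new rules, at the baseline returns. It is computed from the baseline and the new collateral requirements alone.

**Proposition 2 The rollover criterion**

*(2-i) If $\mathbb E_tB_{t+1}\le R_tB_t$ at all dates and states, then $\hat G_t\ge G_t$ at all dates and states.*

*(2-ii) If $\mathbb E_tB_{t+1}\ge R_tB_t$ at all dates and states, then $\hat G_t\le G_t$ at all dates and states.*

*In either case the conclusion is strict wherever the hypothesis is strict. If equality always holds, growth is unchanged and $\hat P_t=P_t+B_t$.*

Today's buyer repays an extra $R_tB_t$ and sells to someone who can borrow an extra $B_{t+1}$. The difference acts as a tax on land if the credit is being paid down, and as a subsidy if it is being more than rolled over. As in Feldstein (1977), taxing land releases savings for capital.

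**Corollary 1 The critical persistence**

*Start from a balanced path with growth $G$ and interest rate $R$. Raise $\theta^x$ by any amount. Suppose that each period the expansion continues with probability $\sigma$, and otherwise ends for good. While it lasts, growth is above, equal to, or below $G$ according as $\sigma$ is below, equal to, or above $R/G$.*

When $r<g$, an expansion must therefore have an expected life of more than $(1+g)/(g-r)$ periods to crowd out investment. The experiment in HS is the endpoint $\sigma=1$.

In practice the persistence of an expansion is unknown. If agents have a prior over $\sigma$, each period of survival raises their posterior mean, which converges to the top of the prior's support. This produces the sequence seen in the data.

**Corollary 2 A boom followed by a slowdown**

*In the setting of Corollary 1, let the survival probability $\sigma_t$ be nondecreasing and eventually greater than $R/G$, and let $\sigma_0$ be sufficiently small. While the expansion lasts, the ratios of land value and land loans to GDP are nondecreasing, and growth is nonincreasing. Growth starts above $G$ and eventually falls below it.*

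## Section 4. Credit policy with and without commitment

### 4.1 The range of attainable growth

With common productivity, let $y=\lambda/R=U/(R-S)>1$. Then $\lambda=U+Sy$, and (2)–(4) become

(7) $\quad n=\dfrac{xf}{U+xf},\qquad \Gamma=\dfrac{a\lambda}{U+xf},\qquad \Phi=d+\dfrac{af(x+\theta^xy)}{U+xf}.$

**Assumption 3.** Productivity is common, and on the balanced path of $\pi^T$,

$$G^T>R^T\qquad\text{and}\qquad\theta(1-\theta^{x,T})\,d<a\,(n^T)^2(\theta^{x,T}-\theta).$$

The first inequality is needed only if $\theta^x$ can vary, and the second only if $R$ can vary.

Appendix A4 shows that these inequalities say exactly that, at $\pi^T$, balanced growth has a negative derivative with respect to a permanent easing of each instrument. This is the situation HS identify. Both inequalities hold for small $d$ if $\theta^x>\theta$ and $a(x+\theta^xy)>U$ at $\pi^T$, which correspond to their conditions.

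**Proposition 3 The best and the worst of all policies**

*Under Assumption 3, $G^E<G^T$, and for every policy process and every $t$,*

$$\frac{v^T}{v^E}\,(G^E)^t\;\le\;\frac{\mathbb E\,Y_t}{Y_0}\;\le\;\frac{v^E}{v^T}\,(G^T)^t.$$

Thus no cyclical, random, or history-dependent policy delivers faster long-run growth than permanent tightness, or slower long-run growth than permanent ease.

### 4.2 Discretion and commitment

Now let a government choose $\pi_t$ at each date. Markets observe its choice, and prices are those of the unique equilibrium for the policy that is expected to follow. Strategies are pure. They are *Markov* if they do not depend on past policy choices, which affect the future only through the scale $K_t$.

We call an objective *growth oriented* if it is strictly higher whenever output is strictly higher at every future date. Any discounted sum of increasing functions of output or wages qualifies.

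**Proposition 4 The low-growth trap**

*Let every government have a growth-oriented objective.*

*(4-i) For any distribution of productivity, the unique Markov equilibrium is $\pi_t=\pi^E$ at every date. If discretion ends at some date $H$, after which policy follows a fixed path, the unique subgame perfect equilibrium has $\pi_t=\pi^E$ for all $t<H$.*

*(4-ii) Under Assumption 3 there is a finite date $t^*$, independent of the objective, with the following property. Along any deterministic policy path known at date 0, making policy strictly easier at any one date $t\ge t^*$ lowers output at every date from 1 onward. Every optimal deterministic plan under commitment therefore has $\pi_t=\pi^T$ for all $t\ge t^*$.*

*(4-iii) Under Assumption 3, the Markov equilibrium has the lowest long-run growth of all feasible policies. Its output is lower at every date from 1 onward than under the plan that is easy before $t^*$ and tight thereafter.*

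The same act of easing raises output at all future dates when it is decided on the spot, and lowers output at all dates when it is announced far enough ahead. By the time a government acts, the investment displaced by the anticipation of its action has already been lost. Each government is right that easing stimulates the economy, and together they minimize its growth.

***An example***

Let $z\equiv1$, $A=10$, $\alpha=0.2$, $\epsilon=0.01$, $\delta=1$, $\eta=10/79$, and $\theta=0.25$. Fix $R=1.25$ and let $\theta^x\in[0.5,0.75]$. Assumptions 1–3 hold, with $v^T=0.6$ and $v^E=1.5$.

Permanent tightness gives $G^T=25/18\approx1.39$. Easing for one period raises that period's growth to $50/33\approx1.52$. Discretion gives $G^E=4/3$ forever. The critical persistence is $R/G^T=0.9$.

### 4.3 Can reputation replace commitment?

Markets could discipline a regulator by treating any easing as a sign of more to come. How long must they remember?

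Let productivity be common and $R$ fixed. At each date the regulator chooses $\theta^x_t$ to maximize $\mathbb E_t\sum_j\beta^j\log Y_{t+j}$, with $0<\beta<1$. Between any two dates, with probability $1-\sigma$, there is an exogenous public *fresh start*, such as a change of administration. Strategies are unrestricted, except that they cannot depend on choices made before the latest fresh start. The case $\sigma=1$ allows all pure strategies.

**Proposition 5 The minimum durability of reputation**

*For every $\beta$:*

*(5-i) If $\sigma<R/G^T$, the only subgame perfect equilibrium has maximal land credit after every history.*

*(5-ii) If $\sigma\ge R/G^T$, permanent tightness is the outcome of a subgame perfect equilibrium.*

The natural punishment for easing is a spell of easy credit. By Corollary 1, a short spell of easy credit is a reward. Part (5-i) shows that no other punishment does better.

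### 4.4 Patience and mandates

**Corollary 3** *Suppose Assumption 3 holds.*

*(i) Let each government maximize $\sum_j\beta^j\log C_{t+j}$, where $C$ is aggregate consumption, so that first-best growth is $G^*=\beta(A+1-\delta)$. If $G^*<G^E$, the unique Markov equilibrium with constant policy is $\pi^T$. If $G^*>G^T$, it is $\pi^E$.*

*(ii) Let each government instead maximize $\mathbb E_tZ_{t+1}/Z_t$, where $Z_t=P_t+(d/n^T)K_t$. Then the unique subgame perfect equilibrium is $\pi_t=\pi^T$ at every date.*

Part (i) says that an impatient government obtains the fastest feasible growth and a patient one the slowest. Part (ii) gives a reason to put land prices in the mandate even without bubbles or crises. Easing raises the denominator $Z_t$ through the land price, which charges the current government for the investment that such choices displace.

## Section 5. Discussions

### Discussion 1. Diminishing returns

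The rollover criterion does not rely on linear technology. Replace $aK$, $R^c$, and $dK$ by positive functions $N_t(K)$, $R^c_t(K)$, and $D_t(K)$. Let $N_t$ and $D_t$ be nondecreasing and $R^c_t$ nonincreasing, and let the wage bill be at most a constant multiple of $D_t(K)$. Cobb–Douglas production with exogenous technical progress is an example.

Consider equilibria with positive capital and nonnegative government liabilities, in which the inequalities of Assumption 1 hold at the realized returns.

**Proposition 6 The rollover criterion with a general technology**

*Take two such equilibria with the same $K_0$ and the same interest rates, and define $B_t$ by (6). If always $\mathbb E_tB_{t+1}\le R_tB_t$, then $\hat K_t\ge K_t$ at all dates and states. If always $\mathbb E_tB_{t+1}\ge R_tB_t$, then $\hat K_t\le K_t$ at all dates and states.*

### Discussion 2. Retained earnings

With two-period lives, capital gains on land are consumed. In Kiyotaki and Moore (1997) they add to entrepreneurs' net worth. To allow for this, let old entrepreneurs pass a fraction $s\in(0,1)$ of their wealth to young ones. Net worth is then

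$$N_t=aK_t+s\,[UK_t+x_{t-1}(P_t+D_t)].$$

Let productivity be common and policy deterministic, and consider equilibria with positive capital. Let $\xi^E$ be the stationary value of $P_t/N_t$ under $\pi^E$. Assume that savers' funds are ample, and that $s(1-\theta^{x,T})\xi^E<1$, so that the feedback from land prices to net worth is finite.

**Proposition 7 The trap with retained earnings**

*Each policy path has a unique equilibrium, and statements (1-i) and (4-i) continue to hold, except that the rise in output in (1-i) need not be in the same proportion at every date. If $\theta^x>\theta$ and $(a+sU)(x+\theta^xy)>U$ at $\pi^T$, then $G^E<G^T$ for all sufficiently small $d$.*

Three limits of the analysis should be noted. Propositions 3, (4-ii), (4-iii), and 5 are proved only for common productivity and two-period lives. We keep HS's assumption that savers cannot hold land. Finally, the authority sets the real interest rate. If money growth were held fixed instead, the interest rate would respond to an easing of land credit, and (1-i) need not hold for that instrument.

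### Discussion 3. Related literature

The model, and the finding that permanent easing can slow growth, are due to HS. Hirano and Stiglitz (2024) also treat a given interest rate. They prove uniqueness under constant policy and show numerically that the signs can reverse when land is important. Neither paper studies the duration of an expansion or a game among policymakers. The productivity cutoff between land and capital resembles that of Hirano, Jinnai, and Toda (2022).

Martin and Ventura (2016) show that bubbly collateral crowds investment in when credit is created and out when it is repaid. The neutral case of Proposition 2 is a counterpart of Kocherlakota's (2008) result that a martingale shift in borrowing limits can be absorbed by asset prices (see also Hellwig and Lorenzoni 2009). What is new here is the global ranking of equilibria on either side of that case.

Asriyan et al. (2022) and Kiyotaki, Moore, and Zhang (2021) obtain booms followed by slumps after interest rates fall, because the price of a scarce input rises. In Corollary 2 the reversal comes from learning about duration.

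Time inconsistency and delegation go back to Kydland and Prescott (1977) and Rogoff (1985). Farhi and Tirole (2012) and Bianchi and Mendoza (2018) find time inconsistency in policies toward financial crises. Our mechanism needs no crisis, and expected high asset prices discourage investment.

The proofs borrow several standard devices: monotone concave operators (Coleman 1991), extremal norms for products of matrices (Barabanov 1988), and the bound from a worst sustainable plan (Chari and Kehoe 1990). Fresh starts are related to the random regime changes of Schaumburg and Tambalotti (2007).

## Section 6. Conclusion

There are three messages. First, whether land credit helps or harms growth depends on whether it is expected to be paid down or rolled over. Second, where permanent easing is harmful, each single easing is still expansionary, so discretion leads growth-oriented governments to the slowest feasible growth. Third, the remedy has to be institutional: commitment, a sufficiently durable reputation, or a mandate that takes account of land prices.

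## Appendix

### A1. Proof of Lemma 1

Eliminating $\lambda$ and $G$ from (2) and (3) gives

$$\frac{Un\,k(n,R)}{\int_n^1k(u,R)\,du}=xf.$$

The left side is continuous and strictly increasing in $n$, from $0$ to $\infty$ on $[0,1)$. Hence $n$ is unique and continuous, and it is strictly increasing in $xf$. By (2), $G$ is strictly decreasing and $\lambda$ is nondecreasing in $xf$.

For $u\ge n$, the ratio

$$\frac{k(u,R)}{k(n,R)}=\frac{1/z(n)-S/R}{1/z(u)-S/R}$$

weakly rises when $R$ falls. A cut in $R$ therefore weakly raises $n$ and strictly raises $\lambda$. By (3), it strictly raises $G$. This proves (i).

From (3) and (4),

(A1) $\quad v-d=an\Big(1+\dfrac{\theta^x\lambda}{xR}\Big)=fG\Big(\dfrac{\theta^x}{R}+\dfrac x\lambda\Big).$

The first expression is bounded, strictly increasing in $f$, and strictly decreasing in $R$. The second shows that $(v-d)/f$ is decreasing in $f$. It also shows that $v$ is strictly increasing in $\theta^x$, because $G$ rises, $\lambda$ weakly falls, and weight moves from $1/\lambda$ to the larger $1/R$. This proves (ii).

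Finally, (3) and (4) give $v-fG/R=d-an(\lambda/R-1)$, which proves (iii). ∎

### A2. Proof of Proposition 1

*Reduction to (5).* In any equilibrium $K_{t+1}>0$. Otherwise there would be no wages or rents at $t+1$, land would pay nothing, and entrepreneurs would all invest in capital. Land thus has a positive unpledgeable payoff. Its down payment must be positive, or demand for it would be unbounded. So $0<n_t<1$, and (2)–(5) hold.

Conversely, a solution of (5) determines optimal portfolios. Loans per unit of net worth are $Sk/R$ for capital and $\theta^x\lambda/(xR)$ for land. By Assumption 2, savers can supply these loans and hold the rest of their wealth in government liabilities. The goods market clears by Walras' law.

*Comparison principle.* For adapted processes with values in $[d,\bar v]$, define $(\mathcal Tv)_t=\Phi(\pi_t,\mathbb E_tv_{t+1})$. We claim that

(A2) $\quad v'\le\mathcal Tv'$ and $\mathcal Tv\le v$ imply $v'\le v$.

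Let $q=1-d/\bar v<1$. If $v'_{t+1}\le\tau v_{t+1}$ almost surely, with $\tau\ge1$, then Lemma 1(ii) gives

(A3) $\quad v'_t\le\Phi(\pi_t,\tau\mathbb E_tv_{t+1})\le d+\tau(v_t-d)\le[1+q(\tau-1)]\,v_t.$

Starting from $\tau=\bar v/d$ at an arbitrarily distant date and iterating backward proves (A2).

*Existence and uniqueness.* The iterates of $\mathcal T$ from $v\equiv d$ increase to a limit. This limit solves (5), by continuity and bounded convergence. It is the only solution, by (A2).

*Comparative dynamics.* Both $v_t$ and $G_t$ depend only on policy from $t$ onward. In (1-i), $f_t$ is therefore unchanged, and Lemma 1 applies directly.

In (1-ii), the original solution satisfies $v\le\mathcal Tv$ for the easier policy, so $v$ weakly rises everywhere by (A2). It rises strictly wherever policy is strictly easier. Strict monotonicity of $\Phi$ in $f$ carries the strict increase back to $f_t$ and $v_t$. Hence $G_t$ falls. ∎

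### A3. Proof of Proposition 2 and Corollaries 1 and 2

Set $\tilde f_t=(x_t/\hat x_t)f_t=f_t+R_tB_t/K_{t+1}$ and $\tilde v_t=\Phi(\hat\pi_t,\tilde f_t)$. Since $\hat x_t\tilde f_t=x_tf_t$, parts (i) and (iii) of Lemma 1 give

$$\Gamma(\hat\pi_t,\tilde f_t)=G_t,\qquad\tilde v_t=v_t+(\tilde f_t-f_t)G_t/R_t=v_t+B_t/K_t.$$

It follows that

$$\mathbb E_t\tilde v_{t+1}-\tilde f_t=\frac{\mathbb E_tB_{t+1}-R_tB_t}{K_{t+1}}.$$

Under (2-i) this is nonpositive, so $\mathcal T\tilde v\le\tilde v$ for the new policy. By (A2), $\hat v\le\tilde v$. Therefore $\hat f_t\le\mathbb E_t\tilde v_{t+1}\le\tilde f_t$ and $\hat G_t\ge G_t$, strictly wherever the hypothesis is strict. For (2-ii), reverse every inequality. If equality always holds, then $\hat v=\tilde v$. ∎

*Corollary 1.* While the expansion lasts, $B_t$ is a fixed positive multiple of baseline capital. Afterwards it is zero. So $\mathbb E_tB_{t+1}=\sigma GB_t$, and Proposition 2 applies. ∎

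*Corollary 2.* Let $v^0$ be the baseline value and $\hat v_t\ge v^0$ the value while the expansion lasts. Then

$$\hat v_t=\Phi(\hat\pi,\hat f_t),\qquad\hat f_t=v^0+\sigma_t(\hat v_{t+1}-v^0).$$

Consider the process equal to $\hat v_{t+1}$ at date $t$ while the expansion lasts, and to $v^0$ afterwards. Because $\sigma_{t+1}\ge\sigma_t$, this process satisfies $\mathcal Tv\le v$. By (A2), $\hat v_{t+1}\ge\hat v_t$.

So $\hat f_t$ is nondecreasing, growth is nonincreasing, and land loans per unit of capital, $(\hat\theta^x/\hat x)an\lambda/R$, are nondecreasing. If $\sigma_0(\bar v-v^0)<v^0(x/\hat x-1)$, then $\hat x\hat f_0<xv^0$ and hence $\hat G_0>G$. Once $\sigma_t>R/G$, applying (2-ii) from that date gives $\hat G_t<G$. ∎

### A4. Proof of Proposition 3

For $h\ge d$, let $Z_t=P_t+hK_t$. By (7), $\mathbb E_tZ_{t+1}/Z_t=\Lambda(\pi_t,f_t,h)$, where

$$\Lambda(\pi,f,h)=\frac{a(U+Sy)(f-d+h)}{\Omega},\qquad\Omega=(U+xf)h+af(x+\theta^xy).$$

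Define

$$J_\pi(h)=xh+a(x+\theta^xy),\qquad F_\pi(h)=d+\frac{Uh}{J_\pi(h)}.$$

Then

(A4) $\quad\Omega=J_\pi(h)\,[f-d+F_\pi(h)].$

*Step 1: a weight that removes expectations.* The function $F_\pi$ is increasing, concave, and bounded, with $F_\pi(0)=d>0$. It therefore has a unique positive fixed point $h^\pi$.

We check that $h^\pi=d/n^\pi$. For this value of $h$, with $v=v^\pi$, (7) gives $Uh/(h-d)=U+xv$ and $xh=d(U+xv)/v$. So $F_\pi(h)=h$ reduces to

$$(U+xv)(1-d/v)=a(x+\theta^xy),$$

which is $v=\Phi(\pi,v)$. By (A4), $\Lambda(\pi,f,h^\pi)$ does not depend on $f$. Taking $f=v^\pi$ gives

(A5) $\quad\Lambda(\pi,f,h^\pi)=G^\pi$ for all $f$.

The displayed fixed-point equation also gives $n^\pi>1-U/[a(x+\theta^xy)]$. This bound justifies the claim about small $d$ made after Assumption 3.

*Step 2: the effect of easing.* A cut in $R$ is a rise in $y$. Differentiating $\Lambda$, and using $U\theta^x-Sx=R^c(\theta^x-\theta)$,

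(A6) $\quad\dfrac{\partial\Lambda}{\partial\theta^x}<0\iff h<a(y-1),\qquad\dfrac{\partial\Lambda}{\partial y}<0\iff\theta h<\dfrac{a(\theta^x-\theta)f}{U+xf}.$

On a balanced path, the last identity in Appendix A1 reads $v(G/R-1)=an(y-1)-d$. Also, $v/(U+xv)=n/x$. So at $(\pi^T,v^T,h^T)$, the two conditions in (A6) are precisely those of Assumption 3.

Since $G^\pi=\Lambda(\pi,v^\pi,h^T)$, and $\partial\Lambda/\partial f=0$ at that point by (A5), the two derivatives there are also the derivatives of balanced growth. This is the interpretation given in the text.

The right side of each condition in (A6), when positive, weakly increases with easing and with $f$. Hence there is $\bar h>h^T$ such that

(A7) $\quad\Lambda(\cdot,f,h)$ strictly falls with easing on $\Pi$ whenever $f\ge v^T$ and $d\le h<\bar h$.

Moreover, $J_\pi(h^T)$ increases with $y$, and it increases with $\theta^x$ when $h^T<a(y-1)$. Thus

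(A8) $\quad F_\pi(h^T)\le h^T$ for all $\pi\in\Pi$.

In particular, $h^E\le h^T$.

*Step 3: the bounds.* Every equilibrium has $f_t\ge v^T$. By (A5) and (A7),

$$\Lambda(\pi_t,f_t,h^T)\le G^T,\qquad\Lambda(\pi_t,f_t,h^E)\ge G^E.$$

So $\mathbb EZ_t\le(G^T)^tZ_0$ for $h=h^T$, and $\mathbb EZ_t\ge(G^E)^tZ_0$ for $h=h^E$. In each case $Z_t/K_t$ stays in $[v^T-d+h,\;v^E-d+h]$, whose endpoints have a ratio of at most $v^E/v^T$. This gives the stated bounds.

Finally, $G^E=\Lambda(\pi^E,v^E,h^T)<\Lambda(\pi^T,v^E,h^T)=G^T$. ∎

### A5. Proof of Proposition 4 and Corollary 3

*(4-i).* If later policy does not depend on the current choice, (1-i) makes $\pi^E$ the unique best choice. This proves the Markov statement. The finite-horizon statement follows by backward induction from date $H-1$.

*(4-ii).* Along a deterministic path, (7) gives $a\lambda_0K_0=(U+x_0v_1)K_1$. So $K_0$ is a positive multiple of $P_1+h_1K_1$, where $h_1=d+U/x_0$. Equations (7) and (A4) give

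$$P_j+hK_j=\frac{J_{\pi_j}(h)}{a\lambda_j}\,\big[P_{j+1}+F_{\pi_j}(h)K_{j+1}\big].$$

Define $h_{j+1}=F_{\pi_j}(h_j)$. By induction, $P_t+h_tK_t=M_tK_0$, where $M_t>0$ and $h_t$ depend only on $\pi_0,\dots,\pi_{t-1}$. Therefore

(A9) $\quad K_{t+1}=\dfrac{M_tK_0}{f_t-d+h_t}\,\Lambda(\pi_t,f_t,h_t).$

Neither $M_t$, $h_t$, nor $f_t$ depends on $\pi_t$.

We now bound $h_t$. By (A8), $F_\pi(h)\le h^T$ for $h\le h^T$. For $h\ge h^T$, concavity and (A8) give $F_\pi(h)\le d+(h/h^T)(h^T-d)$, that is,

$$F_\pi(h)-h^T\le(1-n^T)(h-h^T).$$

For every policy history, then,

$$h_t-h^T\le(1-n^T)^{t-1}\frac{U}{1-\theta^{x,E}}.$$

Let $t^*\ge1$ be the first date at which the right side is less than $\bar h-h^T$.

Make $\pi_t$ strictly easier at some $t\ge t^*$. By (1-ii), $G_0,\dots,G_{t-1}$ all fall, so $K_1,\dots,K_t$ fall. By (A7) and (A9), $K_{t+1}$ falls. Later growth rates are unchanged, so all later capital stocks fall too. A plan with $\pi_t\ne\pi^T$ at some $t\ge t^*$ can thus be improved at every date.

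*(4-iii).* The first statement is Proposition 3. For the second, start from permanent ease and switch the dates $t^*,t^*+1,\dots$ to $\pi^T$, one at a time. Each switch raises every $K_j$ with $j\ge1$. By (A3), the equilibria converge, date by date, to that of the limiting plan. ∎

*Corollary 3(i).* We have $C_t=(A+1-\delta-G_t)K_t$. If later policy is constant at $\pi$, the current government maximizes

$$\log(A+1-\delta-G)+\frac{\beta}{1-\beta}\log G$$

over $G=\Gamma(\pi',v^\pi)$, $\pi'\in\Pi$. This function is strictly concave, with its peak at $G^*$. By Proposition 3, $G^E\le G^\pi\le G^T$.

If $G^*>G^T$, a small easing improves on any $\pi\ne\pi^E$. Every deviation from $\pi^E$ moves growth further below $G^*$, so $\pi^E$ is an equilibrium. The case $G^*<G^E$ is symmetric.

*Corollary 3(ii).* The objective is $\Lambda(\pi_t,f_t,h^T)$. Whatever markets expect after each choice, it equals $G^T$ at $\pi^T$, by (A5). It is strictly smaller at every other policy, by (A7). ∎

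### A6. Proof of Proposition 5

Up to a constant and a positive factor, the objective is $\mathbb E_t\sum_j\beta^j\log G_{t+j}$.

*(5-ii).* Let the regulator play $\pi^T$ unless there has been a deviation since the latest fresh start, and $\pi^E$ otherwise. After a deviation, later policy is independent of the current choice, so $\pi^E$ is optimal by (1-i).

Before a deviation, the best alternative is $\pi^E$. This starts the expansion of Corollary 1, with $\sigma\ge R/G^T$. Growth is then never above $G^T$, so the deviation is unprofitable.

*(5-i).* Fix an equilibrium and any history, and follow the branch on which no further fresh start occurs. Let $v^f_{t+1}\ge v^T$ be the land value if the first fresh start occurs just before $t+1$. Neither this value nor subsequent growth depends on choices made on the branch. On the branch, therefore,

$$f_t=\sigma v_{t+1}+(1-\sigma)v^f_{t+1},$$

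and the regulator maximizes $L_t=\sum_j\gamma^j\log G_{t+j}$, where $\gamma=\beta\sigma<1$. A superscript $e$ denotes the values obtained when policy is $\pi^E$ along the whole branch.

*Step 1: a lower bound on payoffs.* By Proposition 1, $v_t\le v^e_t$ after any choices. A regulator that plays $\pi^E$ thus obtains $G_t\ge G^e_t$. Let $m$ be the infimum of $L_t-L^e_t$ over all dates and choice histories on the branch. It is finite, and the deviation just described gives $m\ge\gamma m$. Hence $L_t\ge L^e_t$ always.

*Step 2: an identity.* Eliminating $x$ from (7) gives

$$G_t=R\,\frac{v_t+c_1}{f_t+c_0},\qquad c_0=U(1-1/y),\quad c_1=a(y-1)-d.$$

In particular $v^T+c_1>0$. Define $\zeta_t=(v^e_t-v_t)/(v^e_t+c_1)$, which is nonnegative and bounded away from 1. Then

$$\frac{G_t}{G^e_t}=\frac{1-\zeta_t}{1-\kappa_t\zeta_{t+1}},\qquad\kappa_t=\frac{\sigma(v^e_{t+1}+c_1)}{f^e_t+c_0}.$$

The denominator of $\kappa_t$ is bounded, and it exceeds the numerator by at least

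$$(1-\sigma)v^T+c_0-\sigma c_1=(v^T+c_0)(1-\sigma G^T/R)>0.$$

So there is a constant $\kappa\in[\gamma,1)$ with $\kappa_t\le\kappa$ for all $t$.

*Step 3: conclusion.* Let $\psi_t=-\log(1-\zeta_t)$, which is nonnegative and bounded. By convexity, $-\log(1-\kappa\zeta_{t+1})\le\kappa\psi_{t+1}$. Hence $\log(G_t/G^e_t)\le-\psi_t+\kappa\psi_{t+1}$. Summing and using Step 1,

$$0\le L_t-L^e_t\le-\psi_t+(\kappa-\gamma)\sum_{j\ge0}\gamma^j\psi_{t+1+j}.$$

It follows that $\sup\psi\le\frac{\kappa-\gamma}{1-\gamma}\sup\psi$, so $\psi\equiv0$. Thus $v_t=v^e_t$ and $f_t=f^e_t$ at every date. Since $\Phi$ is strictly increasing in $\theta^x$, policy is $\pi^E$ throughout. Permanent ease is indeed an equilibrium, by (1-i). ∎

### A7. Proof of Proposition 6

Let $V_t=P_t+D_t$, and let $W_t$ be the forecast of $V_{t+1}$ that agents use. Under the new policy, the conditions at date $t$ are

(A10) $\quad K_{t+1}=N_t\displaystyle\int_{n_t}^1k\,du,\qquad\lambda_t=(1-\theta)R^ck(n_t),\qquad\hat x_tW_t=n_tN_t\lambda_t,$

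(A11) $\quad P_t=n_tN_t\Big(1+\dfrac{\hat\theta^x_t\lambda_t}{\hat x_tR_t}\Big)=W_t\Big(\dfrac{\hat\theta^x_t}{R_t}+\dfrac{\hat x_t}{\lambda_t}\Big).$

Here $N_t$ is evaluated at $K_t$. Both $R^c$ and $k$ are evaluated at $K_{t+1}$ and are nonincreasing in it.

The new equilibrium satisfies these conditions with $W_t=\mathbb E_tV_{t+1}$. The baseline quantities also satisfy them, with land price $P_t+B_t$ and forecast $\mathbb E_tV_{t+1}+R_tB_t$. This forecast exceeds the expectation of $V_{t+1}+B_{t+1}$ by $R_tB_t-\mathbb E_tB_{t+1}$. In both systems the land price is at most $CD_t$ for some constant $C$, because equilibrium land prices cannot exceed the wage bill and $\Pi$ is compact.

It therefore suffices to prove the following claim. If systems 1 and 2 satisfy (A10) and (A11), have the same $K_0$, and have $W^1_t\ge\mathbb E_tV^1_{t+1}$ and $W^2_t\le\mathbb E_tV^2_{t+1}$, then $K^2_t\ge K^1_t$ for all $t$.

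*Step 1: $K^2_t\le K^1_t$ implies $V^2_t\le V^1_t$.* Let $\tau^*$ be the supremum, over $t$, of the essential supremum of $V^2_t/V^1_t$ on the event $\{K^2_t\le K^1_t\}$. On this event $D^2_t\le D^1_t$, so $\tau^*\le1+C$.

Suppose that on this event $V^2_t=\tau V^1_t$ with $\tau>1$. Then $N^2_t\le N^1_t$ and

$$P^2_t\ge\tau P^1_t+(\tau-1)D^1_t>P^1_t.$$

If $K^2_{t+1}>K^1_{t+1}$, then (A10) gives $n^2_t<n^1_t$ and $\lambda^2_t\le\lambda^1_t$. By (A11), $P^2_t<P^1_t$, a contradiction. So $K^2_{t+1}\le K^1_{t+1}$.

Given this, $\lambda^2_t<\lambda^1_t$ would imply $n^2_t<n^1_t$, with the same contradiction. So $\lambda^2_t\ge\lambda^1_t$, and (A11) gives

$$\tau^*\ge\frac{\mathbb E_tV^2_{t+1}}{\mathbb E_tV^1_{t+1}}\ge\frac{W^2_t}{W^1_t}\ge\frac{P^2_t}{P^1_t}\ge1+(\tau-1)(1+1/C).$$

If $\tau^*>1$, letting $\tau$ approach $\tau^*$ gives a contradiction. Hence $\tau^*\le1$.

*Step 2: induction.* Suppose $K^2_t\ge K^1_t$ but $K^2_{t+1}<K^1_{t+1}$ on an event of positive probability, which is known at date $t$. On this event (A10) gives $n^2_t>n^1_t$ and $\lambda^2_t\ge\lambda^1_t$, and hence $W^2_t>W^1_t$. So $\mathbb E_tV^2_{t+1}>\mathbb E_tV^1_{t+1}$, contradicting Step 1. ∎

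### A8. Proof of Proposition 7

Write $\xi_t=P_t/N_t$, $a_s=a+sU$, and $\Delta_t=U+x_t(d+a\xi_{t+1})$. The equilibrium conditions are the definition of $N_t$ together with

$$\lambda_tN_t=UK_{t+1}+x_tV_{t+1},\qquad\lambda_tP_t=(x_t+\theta^x_ty_t)V_{t+1}.$$

Solving them gives

$$\xi_t=\frac{(x_t+\theta^x_ty_t)(d+a_s\xi_{t+1})}{\Delta_t},\qquad N_t=\frac{(a_s+sx_{t-1}d)K_t}{1-sx_{t-1}\xi_t},$$

$$\frac{K_{t+1}}{N_t}=\frac{\lambda_t(1-sx_t\xi_{t+1})}{\Delta_t},\qquad\frac{N_{t+1}}{N_t}=\frac{\lambda_t(a_s+sx_td)}{\Delta_t}.$$

The map from $\xi_{t+1}$ to $\xi_t$ is increasing, concave, and bounded. It is bounded away from zero at the origin, and it increases with easing. The argument of Appendix A2 therefore gives a unique solution, with $\xi_t\le\xi^E$. By assumption, $1-sx_{t-1}\xi_t>0$.

Now ease $\pi_t$, holding later policy fixed. Then $\xi_{t+1}$ is unchanged, while $\xi_t$, $N_t$, and $K_{t+1}/N_t$ rise. The ratio $N_{t+1}/N_t$ rises too, since it increases with $\lambda_t$ and its derivative in $x_t$ has the sign of $-a(d+a_s\xi_{t+1})<0$. All later capital stocks are proportional to $N_{t+1}$, with factors that do not depend on $\pi_t$.

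So $P_t$, $G_t$, and output at every future date rise. Growth rates from $t+2$ onward are unchanged. The rate $G_{t+1}$ alone may move, which is the exception noted in the statement. Part (4-i) follows as before.

On a balanced path,

$$G=\frac{U+Sy}{x+\theta^xy}\cdot\frac{v-d}{v},\qquad v-d\ge a_s\xi.$$

The stationary equation for $\xi$ implies $U+x(d+a\xi)>a_s(x+\theta^xy)$. Under the stated condition, $\xi$ is therefore bounded away from zero as $d\to0$, and $G\to(U+Sy)/(x+\theta^xy)$. This limit is strictly decreasing in $\theta^x$, because $y>1$. It is strictly decreasing in $y$, because $\theta^x>\theta$. Hence $G^E<G^T$ for small $d$. ∎
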